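\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{Complementary qubits from spreads of hyperbolic lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two subalgebras of a matrix algebra are complementary if their traceless parts are orthogonal. If $M_d(\mathbb C)$ is spanned by pairwise complementary copies of $M_2(\mathbb C)$, then $d$ is even and not divisible by $3$. We show that these conditions are sufficient as soon as $d$ is divisible by a fixed power of $2$, whatever the odd part of $d$ may be. In particular, such decompositions exist in a set of dimensions of positive density. The main step replaces some lines of a regular spread by other hyperbolic lines, as in the construction of special spreads of $\mathrm{PG}(3,q)$.

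\medskip\noindent
\emph{Keywords:} complementary subalgebras; quasi-orthogonal decomposition; spread; hyperbolic line; Pauli matrix

\noindent
\emph{MSC 2020:} 05B25, 15A30, 51A50, 81P45
\end{abstract}

\section{Introduction}

Let $M_d$ be the algebra of complex $d\times d$ matrices, with inner product $\Tr(x^*y)$. All subalgebras are unital $*$-subalgebras, and $\cA^0$ denotes the traceless part of $\cA$. Subalgebras $\cA$ and $\cB$ are \emph{complementary}, or \emph{quasi-orthogonal}, if $\cA^0\perp\cB^0$. A \emph{qubit decomposition} of $M_d$ is a family of pairwise complementary subalgebras, each isomorphic to $M_2$, that spans $M_d$. It has $(d^2-1)/3$ members, so $d$ must be even and prime to $3$.

Orthogonal subalgebras go back to Popa \cite{Popa}. Qubit decompositions come from state tomography \cite{PHSS,Petz}, where they are the analogue for subsystems of complete sets of mutually unbiased bases. There is none for $d=4$ \cite{PK}, and none made of Pauli matrices for $d=2^j\ge4$ \cite{PHSS}. For $d=2^j$, Ohno, Petz and Sz\'ant\'o \cite{OPS} found systems that are one member short and conjectured them to be optimal. Ohno \cite{Ohno} decomposed $M_{q^j}$ into copies of $M_q$ for odd prime powers $q$; see also \cite{Szanto}. Weiner \cite{Weiner} asked whether the obvious necessary conditions for such decompositions are sufficient. He found exceptions, and pointed to the wide gap left by the fact that the constructions live in prime-power dimensions. We know of no qubit decomposition in the literature for any $d$ with an odd prime factor.

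In this paper we answer the question for qubits, up to a bounded power of $2$.

\begin{theorem}\label{thm:main}
Let $d$ be divisible by $2^{223}$. Then $M_d$ has a qubit decomposition if and only if $d$ is not divisible by $3$.
\end{theorem}

The form of this statement follows the asymptotic existence theorems for Hadamard matrices begun by Seberry \cite{Seberry} (see \cite{EKLO}), but the proof needs no Hadamard matrices. We have not tried to minimise the exponent, and we do not settle the dimensions that are divisible only by a small power of $2$. Theorem \ref{thm:main} is deduced from the following case.

\begin{theorem}\label{thm:prime}
If $q$ is a prime power coprime to $6$, then $M_{2^{44}q}$ has a qubit decomposition.
\end{theorem}

Our main step resembles the construction of special spreads by De Bruyn, Goryainov, Haemers and Shalaginov \cite{DGHS}. For odd $q$ they take a regular spread of $\mathrm{PG}(3,q)$ whose totally isotropic lines form a regulus, and cover the points of that regulus again by hyperbolic lines. The same exchange, written for Weyl operators, appears in \cite{Ohno}. Over $\F_2$ a hyperbolic line gives a qubit. We take a regular spread whose totally isotropic lines fill a subspace, and exchange some of its hyperbolic lines for new ones that also cover prescribed points of this subspace.

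To state the result, let $D_n\subset M_n$ be the diagonal algebra and $O_n$ the space of matrices with zero diagonal. A \emph{copy} of a subspace of $M_k$ is its image under a unital $*$-homomorphism $M_k\to M_d$. A subspace is \emph{decomposable} if it is an orthogonal sum of copies of $M_2^0$. A \emph{symmetry} is a Hermitian unitary matrix.

\begin{theorem}\label{thm:exchange}
Let $n$ be prime to $6$, let $s$ be a multiple of $64$ prime to $3$, and let $r\ge1$. Let $y_0,y_1,y_2\in D_4\otimes D_n\otimes M_s$ be commuting symmetries whose seven nonempty products are traceless on each of the $4n$ diagonal blocks. Then the space
\[
\Big((O_4\otimes D_n\otimes M_s)\ \oplus\ \bigoplus_{j=0}^2(D_4\otimes1\otimes1)\,y_j\Big)\otimes D_{4^r}
\]
is decomposable.
\end{theorem}

Off-diagonal matrices are easy to decompose, and Theorem \ref{thm:exchange} lets them absorb the diagonal, three symmetries at a time.

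Section \ref{sec:prelim} collects the tools, and Section \ref{sec:exchange} contains the proof of Theorem \ref{thm:exchange}. The symmetries to be absorbed are built in Section \ref{sec:basis}. Theorems \ref{thm:prime} and \ref{thm:main} are proved in Sections \ref{sec:prime} and \ref{sec:main}, and Section \ref{sec:disc} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

All direct sums of spaces of matrices are orthogonal, and we reorder tensor factors freely. Copies and direct sums of decomposable spaces are decomposable. The algebra $M_d$ has a qubit decomposition if and only if $M_d^0$ is decomposable.

\subsection{Pauli matrices and hyperbolic lines}

Let $I,X,Y,Z$ be the Pauli matrices in $M_2$. The algebra $D_{2^k}\otimes M_{2^j}$ has an orthogonal basis of symmetries $P_v$, consisting of tensor products of these. The \emph{labels} $v$ form an $\F_2$-space with an alternating form $B$ of rank $2j$, whose radical has dimension $k$. The product $P_vP_w$ is a multiple of $P_{v+w}$, and $P_vP_w=(-1)^{B(v,w)}P_wP_v$. If $B(v,w)=1$, then $\{v,w,v+w\}$ is a \emph{hyperbolic line}, and its three matrices span a copy of $M_2^0$. So a set of labels that is partitioned by hyperbolic lines spans a decomposable space.

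By Witt's theorem we may use any model of the form. Write $\tr$ for the trace from a finite field to $\F_2$. With $K=\F_{2^j}$, we label $M_{2^j}$ by $K^2$, with the form $\tr(xz'+x'z)$, so that $D_{2^j}$ corresponds to $0\times K$. Every subspace $Kv$ is then totally isotropic.

Let $\F_4=\{0,1,\omega,\omega^2\}$. We can also label $M_4$ by $\F_4^2$ with the form $\tr(xz'+x'z+x\bar x')$, where $D_4$ again corresponds to $x=0$. The lines $\{v,\omega v,\omega^2v\}$ of the regular spread are hyperbolic when $x\neq0$. Hence $O_4$ is decomposable.

A resolvable $2$-$(n,4,1)$ design exists whenever $n\equiv4\pmod{12}$ \cite{HRW}. For a parallel class, consider the span of the matrix units $E_{tt'}$ with $t\ne t'$ in a common block. After reordering the basis, this span is $O_4\otimes D_{n/4}$. Thus
\begin{equation}\label{eq:classes}
O_n\text{ is a direct sum of copies of }O_4\otimes D_{n/4}\qquad(n\equiv4\bmod12).
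\end{equation}

\subsection{Tensor products}

The first lemma is the usual construction with a difference matrix.

\begin{lemma}\label{lem:twist}
Let $\cA=D_n\otimes M_s$, and suppose that every maximal prime power dividing $ns^2$ is at least $e$. Then $O_e\otimes\cA^0$ is a direct sum of $ns^2-1$ copies of $O_e$. In particular, $O_4\otimes\cA^0$ and $O_4\otimes\cA$ are decomposable if $3\nmid ns^2$ and $ns^2\not\equiv2\pmod4$.
\end{lemma}
\begin{proof}
The algebra $\cA$ is a tensor product of algebras $D_p$ and $M_p$ with $p$ prime. Characters and Weyl operators give it an orthogonal basis of unitaries $W_\gamma$, with $W_0=1$ and $W_\gamma W_{\gamma'}^*\in\mathbb CW_{\gamma-\gamma'}$. We may regard the index group as the additive group of a product $R$ of fields, each of order at least $e$. Choose $c_1,\dots,c_e\in R$ with invertible differences. Conjugation by $\sum_iE_{ii}\otimes W_{c_i\gamma}$ sends $E_{ij}\otimes1$ to a multiple of $E_{ij}\otimes W_{(c_i-c_j)\gamma}$. So the conjugates of $O_e\otimes1$ with $\gamma\ne0$ are orthogonal and span $O_e\otimes\cA^0$.
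\end{proof}

\begin{lemma}\label{lem:tensor}
If $E$ is decomposable, then so are $E\otimes D_{2^j}$ for $j\ge2$ and $E\otimes M_d$ for $8\mid d$.
\end{lemma}
\begin{proof}
We may assume that $E=M_2^0$, with labels $h_0,h_1,h_2$. Let $\theta$ generate the field $K=\F_{2^j}$. Label $D_{2^j}$ by $F=K$, or $M_{2^j}$ by $F=K^2$. In both cases $B(v,\theta v)=0$, so the triples
\[
\ell_v=\{(h_0,v),\ (h_1,\theta v),\ (h_2,v+\theta v)\},\qquad v\in F,
\]
are hyperbolic lines. They partition $\{h_0,h_1,h_2\}\times F$, which proves the first claim.

Now let $d=2^jn$ with $j\ge3$ and $n$ odd. We use the following fact.

\smallskip
$(*)$ \emph{Let $E'$ be decomposable and invariant under conjugation by a unitary $U$, with all eigenvalues on $E'$ in $\{i,-1,-i\}$. Then $E'\otimes M_n$ is decomposable.}

\smallskip
To see this, let $\Phi=\sum_{l=0}^3i^lQ_l$ be the spectral decomposition of the Fourier matrix of $\mathbb Z_n$, and put $G=\sum_lU^l\otimes Q_l$. If $UxU^*=i^mx$, then $G(x\otimes1)G^*=x\otimes\Phi^m$. Let $W_v$ ($v\in\mathbb Z_n^2$) be the Weyl operators. Conjugation by $\Phi$ acts on their indices as a matrix $g$ of determinant $1$ and trace $0$. Hence $W_v\Phi^mW_v^*$ is a multiple of $W_{v-g^mv}\Phi^m$. For $m=1,2,3$ the determinant of $1-g^m$ is $2$ or $4$, so these $n^2$ matrices form an orthogonal basis of $M_n$. Therefore the conjugates of $G(E'\otimes1)G^*$ by the matrices $1\otimes W_v$ are orthogonal and span $E'\otimes M_n$. This proves $(*)$.

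It remains to split $M_2^0\otimes M_{2^j}$ into spaces to which $(*)$ applies. Fix a coset $C$ of $0\times K$ in $K^2$. Since $j\ge3$, there is a nonzero $r\in0\times K$ with $B(v,r)=B(\theta v,r)=0$ for one, and hence every, $v\in C$. Put $s=\theta^{-1}r$ and $s'=(1+\theta)^{-1}r$. The vectors $r,s,s'$ are independent, because $1,\theta,\theta^2$ are.

Split $C$ into cosets of $\langle s,s'\rangle$. Let $E'$ be spanned by the lines $\ell_{v'}$ with $v'$ in one such coset $v+\langle s,s'\rangle$. With $a=(h_0,v)$ and $b=(h_1,\theta v)$, the labels of $E'$ are
\[
a+\langle s,s'\rangle,\qquad b+\langle r,s'\rangle,\qquad a+b+\langle r,s\rangle .
\]
All of them are orthogonal to $r$, and only the first four are orthogonal to $h=(h_0,0)$. Choose a label $w$ with $B(w,a)=B(w,r)=1$ and $B(w,s)=B(w,s')=0$, and put
\[
U=\tfrac12(1+P_h+P_r-P_hP_r)\,P_w .
\]
Conjugation by $U$ negates $P_r$ and the four matrices with labels in $a+\langle s,s'\rangle$. For each of the other eight labels $x$ it sends $P_x$ to $\pm P_xP_r$, so its square negates $P_x$. Hence $(*)$ applies to $E'$.
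\end{proof}

Since $M_{2d}^0=(M_2^0\otimes M_d)\oplus(1\otimes M_d^0)$, Lemma \ref{lem:tensor} gives:
\begin{equation}\label{eq:double}
\text{if }8\mid d\text{ and }M_d^0\text{ is decomposable, then so is }M_{2d}^0 .
\end{equation}

\subsection{A starting decomposition}

The construction needs one decomposition to start from, and by \cite{PHSS} it cannot consist of Pauli matrices. We obtain one in $M_8$, where it exceeds the bound proposed in \cite{OPS}. We use two facts about $G=\mathrm{PSL}(3,4)$ from \cite{Atlas}:
\begin{itemize}
\item its irreducible characters have degrees $1,20,35,35,35,45,45,63,63,64$;
\item it has an irreducible projective representation of degree $8$, coming from the cover $4_1.G$.
\end{itemize}
This representation is also known as a unitary $2$-design \cite{BNRT}.

\begin{lemma}\label{lem:seed}
The space $M_{2^j}^0$ is decomposable for $j\ge3$.
\end{lemma}
\begin{proof}
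By \eqref{eq:double} we may take $j=3$. The nontrivial degrees below $63$ are multiples of $5$, so a representation of $G$ of degree $63$ without fixed vectors is irreducible. By Schur's lemma this applies to the action on $M_8^0$ by conjugation.

The stabiliser $G_x$ of a point $x$ of $\mathrm{PG}(2,4)$ has index $21$, and acts as $A_5$ on the five lines through $x$. By Frobenius reciprocity, the two irreducible representations of $A_5$ of degree $3$ induce representations of $G$ of degree $63$ without fixed vectors. These are inequivalent, since an element of order $5$ fixes exactly one point and has the two different traces $(1\pm\sqrt5)/2$. Hence $M_8^0$ is one of them, and it is the direct sum of $21$ spaces $W_x$ of dimension $3$. These are orthogonal, as the invariant inner product is unique up to a scalar.

The group $Q_x$ of elations with centre $x$ acts trivially on $W_x$. For $y\ne x$, the elations with centre $x$ and axis $xy$ act on $W_y$ as a Klein four-subgroup of $A_5$, and so fix no nonzero vector of $W_y$. Thus $\mathbb C1\oplus W_x$ is the fixed algebra of $Q_x$. It has dimension $4$, and $A_5$ acts on it nontrivially by automorphisms. So it is isomorphic to $M_2$ rather than to $\mathbb C^4$.
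\end{proof}

\section{Proof of Theorem \ref{thm:exchange}}\label{sec:exchange}

By Lemma \ref{lem:tensor} we may assume that $r=1$. On each diagonal block, the eight joint eigenspaces of $y_0,y_1,y_2$ have the same dimension. Write $M_s=M_{64}\otimes M_{s/64}$. After conjugating by a unitary in $D_4\otimes D_n\otimes M_s$, we may assume that the $y_j$ are any three commuting Pauli matrices of $M_{64}$ with independent labels. The space $O_4\otimes M_{64}\otimes(D_n\otimes M_{s/64})^0\otimes D_4$ is decomposable by Lemmas \ref{lem:twist} and \ref{lem:tensor}. What remains is spanned by Pauli matrices of $M_4\otimes M_{64}\otimes D_4$.

Label these by $(x,z,u,w,\nu)\in\F_4\times\F_4\times\F_4^3\times\F_4^3\times\F_4$, with
\[
B=\tr(\beta+x\bar x'),\qquad \beta=xz'+x'z+u\cdot w'+u'\cdot w .
\]
The radical is $\F_4\rho$, where $\rho=(0,0,0,0,1)$. Let $e_0,e_1,e_2$ be the standard basis of $\F_4^3$, and let $y_j$ have label $(0,0,e_j,0,0)$. We must partition into hyperbolic lines the vectors with $x\ne0$, together with the $48$ vectors
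\[
t_j(\zeta)+\nu\rho,\qquad\text{where }t_j(\zeta)=(0,\zeta,e_j,0,0)\text{ and }\zeta,\nu\in\F_4 .
\]

The vectors with $x\ne0$ are covered by hyperbolic lines of the regular spread. These come in groups of four, one group for each $v=(1,z,u,w,0)$. If $p_0+p_1+p_2=0$ in $\F_4$, then the four hyperbolic lines
\begin{equation}\label{eq:shift}
\{\omega^j(v+\nu\rho)+p_j\rho : j=0,1,2\},\qquad\nu\in\F_4,
\end{equation}
cover the same twelve vectors as the group of $v$.

Fix $\zeta$, write $t_j=t_j(\zeta)$, and put $w(\zeta)=\sum_j(\omega^{1-j}+\zeta)e_j$. For $\sigma\in\{0,1\}^3$, with indices modulo $3$, put
\begin{align*}
v_\sigma&=(1,0,0,w(\zeta),0)+\sum_j\sigma_j\omega^{-j}t_j,\\
p_j(\sigma)&=\sigma_j\sigma_{j+1}+\omega\sigma_j\sigma_{j+2}+\omega^2\sigma_{j+1}\sigma_{j+2}.
\end{align*}
Then $\sum_jp_j(\sigma)=0$. Replace the group of $v_\sigma$ by the lines \eqref{eq:shift} with $p_j=p_j(\sigma)$, and delete the line with $\nu=0$. This uncovers the $24$ vectors $f_j(\sigma)=\omega^jv_\sigma+p_j(\sigma)\rho$.

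If $\sigma$ and $\sigma'$ differ only in coordinate $j$, then
\[
f_j(\sigma)+f_j(\sigma')=t_j+(\sigma_{j+1}+\omega\sigma_{j+2})\rho .
\]
The line through $f_j(\sigma)$ and $f_j(\sigma')$ is hyperbolic, since $\beta(t_j,v_\sigma)=\omega^{1-j}$ gives $B(t_j,f_j(\sigma))=\tr\omega=1$. The twelve edges of the cube $\{0,1\}^3$ thus give twelve hyperbolic lines. They partition the $24$ uncovered vectors together with the twelve vectors $t_j+\nu\rho$.

Different values of $\zeta$ give different vectors $w(\zeta)$, and so involve different groups. We can therefore make all four exchanges at once. \qed

\section{A basis of symmetries}\label{sec:basis}

In this section $q$ is a prime power coprime to $6$. Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$, and let $\psi$ be a nontrivial additive character. We view a matrix with a tensor factor $D_q$ as a function of $x\in\F_q$. The letter $\varepsilon$ always ranges over $\{1,i\}$.

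For anticommuting Pauli matrices $P,P'$, put $\Gamma(z)=\operatorname{Re}(z)P+\operatorname{Im}(z)P'$. This is a symmetry when $|z|=1$. The $2q$ functions $\Gamma(\varepsilon\psi(ax))$, $a\in\F_q$, form an orthogonal basis of $D_q\otimes\langle P,P'\rangle$, which we call its \emph{Fourier basis}. The direction of the identity has no anticommuting partner. For it we use the translates of $\chi$, as Paley did \cite{Paley}.

\begin{lemma}\label{lem:basis}
The algebra $D_q\otimes D_2\otimes M_8$ has an orthogonal basis of symmetries containing $1$, with the following property. For every other member $y$, the function $\Tr y(x)$ is either zero or $8\chi(x-a)$ for some $a\in\F_q$. Each $a$ occurs for four members.
\end{lemma}
\begin{proof}
Elements are pairs of functions $\F_q\to M_8$. Scale the inner product so that a Pauli matrix at a single point of one component has norm $1$. Omitting tensor signs, let $\gamma_1,\dots,\gamma_7$ be the anticommuting matrices
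\[
XII,\ YII,\ ZXI,\ ZYI,\ ZZX,\ ZZY,\ ZZZ .
\]
Let $\Gamma_k$ be the map $\Gamma$ for the pair $\gamma_{2k-1},\gamma_{2k}$, and put $\kappa_1=1$ and $\kappa_i=\gamma_7$. Let $\lambda=q^{-1/2}$ and $\mu=(1-1/q)^{1/2}$. The function $\varphi_a(x)=\psi(x^2+ax)$ has transform $\hat\varphi_a(x)=\lambda\sum_\xi\varphi_a(\xi)\psi(x\xi)$, which has modulus $1$ by the formula for Gauss sums. With $\delta_a$ the indicator function of $a$, define
\begin{align*}
u_{a,\varepsilon}&=\big(\chi(x-a)\kappa_\varepsilon,\ \lambda\Gamma_3(\varepsilon)\big),\\
v_{a,\varepsilon}&=\big(\delta_a(x)\Gamma_1(\varepsilon),\ \mu\Gamma_2(\varepsilon\psi(ax))\big),\\
w_{a,\varepsilon}&=\big(\mu\Gamma_1(\varepsilon\varphi_a(x)),\ -\lambda\Gamma_2(\varepsilon\hat\varphi_a(x))\big).
\end{align*}
Let $u',v',w'$ be obtained by interchanging the two components.

These $12q$ vectors are orthogonal and have squared norm $q$. For two of the $u$'s this follows from $\sum_x\chi(x-a)\chi(x-b)=-1$ for $a\ne b$. For a $v$ and a $w$ it follows from $\lambda\sum_x\hat\varphi_b(x)\overline{\psi(ax)}=\varphi_b(a)$. The other cases follow from the orthogonality of characters and of Pauli matrices. By counting dimensions, their span consists in each component of
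\begin{itemize}
\item all functions with values in $\langle\gamma_1,\dots,\gamma_4\rangle$,
\item the constant functions with values in $\langle\gamma_5,\gamma_6\rangle$,
\item the functions of sum zero with values in $\langle1,\gamma_7\rangle$.
\end{itemize}
Since $\lambda^2+\mu^2=1$, the vectors $u\pm v$, $u'\pm v'$ and $w\pm w'$, taken with equal subscripts, are symmetries. They form an orthogonal basis of the same span.

The other $56$ Pauli matrices split into anticommuting pairs. Indeed, pair the non-diagonal ones by exchanging $X$ and $Y$ in the first position where one of them occurs. Then break up three of these pairs to form
\begin{gather*}
\{XZI,ZII\},\quad\{YZI,ZZI\},\quad\{IXI,IZI\},\\
\{IYI,IZZ\},\quad\{IIX,IIZ\},\quad\{IIY,ZIZ\}.
\end{gather*}
Complete the basis by the elements $(f,\pm f)$. Here $f$ is $1$, or $\gamma_7$, or a nonconstant member of the Fourier basis for $\gamma_5,\gamma_6$, or any member of the Fourier basis for one of the $28$ pairs. Apart from the identity, only $u_{a,1}\pm v_{a,1}$ and $u'_{a,1}\pm v'_{a,1}$ have a nonzero trace function.
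\end{proof}

Choose $j\in\{11,12\}$ with $2^jq\equiv1\pmod3$. Then $n=2^{j+2}q\equiv4\pmod{12}$. Put
\[
\cD=(D_q\otimes D_2\otimes M_8)\otimes D_2\otimes M_2\otimes D_{2^j}\cong D_n\otimes M_{16}.
\]
Let $\tau\in\{0,1\}$ index the second factor $D_2$. For $z\in\cD$, let $t_z(x,\tau)$ be the trace of the diagonal block of $z$ at $(x,\tau)$.

\begin{lemma}\label{lem:triples}
The space $\cD^0$ has an orthogonal basis of symmetries that is partitioned into commuting triples with the following property. For each triple, $t_z=0$ for at least six of the seven nonempty products $z$. For the seventh, $t_z$ is a multiple of $(-1)^\tau$, or a nonzero multiple of $(-1)^{\delta\tau}\chi(x-a)$ with $a\in\F_q$ and $\delta\in\{0,1\}$. In the last case we say that the triple has \emph{type} $(a,\delta)$. Each type occurs for at most four triples.
\end{lemma}
\begin{proof}
First omit the factor $D_{2^j}$. The remaining algebra has an orthogonal basis $\mathcal Y$ of symmetries, consisting of:
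\begin{itemize}
\item the elements $y\otimes Z^\delta\otimes I$ and $y\otimes Z^\delta\otimes Z$, with $y$ from Lemma \ref{lem:basis}, which are $256q$ of each kind;
\item the elements $P\otimes L$, where $P$ is one of the $256$ Pauli matrices of $D_2\otimes M_8\otimes D_2$, and $L$ lies in the Fourier basis for $X,Y\in M_2$.
\end{itemize}

We form a tree on $\mathcal Y$ in which adjacent elements commute. Begin with a path that alternates between the $2q$ elements $1\otimes L$ and $2q$ of the elements $y\otimes Z^\delta\otimes I$. Attach the remaining elements $y\otimes Z^\delta\otimes I$ to the elements $1\otimes L$, giving $127$ to each. Finally, for $P\neq1$ attach $P\otimes L$ to $1\otimes L$, and attach $y\otimes Z^\delta\otimes Z$ to $y\otimes Z^\delta\otimes I$. All degrees are at most $384$.

Our basis of $\cD^0$ consists of the elements $\eta\otimes P_l\ne1$, with $\eta\in\mathcal Y$ and $l\in\F_2^j$. We partition it into triples in which the $\eta$'s are equal or adjacent, and the labels $l$ are distinct and have nonzero sum.

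Root the tree and work upwards from the leaves. Suppose that the number of unused labels at a vertex other than the root is congruent to $k\in\{1,2\}$ modulo $3$. Then form a triple from $k$ of them and $3-k$ unused labels of its parent. This is always possible, because each vertex starts with at least $2047$ labels and loses at most $768$. In the end every vertex has a multiple of $3$ labels left. This includes the root, since $\dim\cD^0=256n-1$ is divisible by $3$.

Split the remaining labels at each vertex into triples arbitrarily. Suppose that one triple has sum zero. Exchange a fixed member of it with a member of another triple at the same vertex. The first sum becomes nonzero, and the second sum becomes zero for at most one of the three choices. So we can remove all zero sums.

In each triple, at least six of the seven products now have a nontrivial factor in $D_{2^j}$, and so have $t_z=0$. A seventh product without such a factor is a member $\eta\otimes1$ of the triple. Its trace function vanishes unless $\eta=y\otimes Z^\delta\otimes I$, and then it is a multiple of $(-1)^{\delta\tau}\Tr y(x)$. If $y=1$, then $\delta=1$. Otherwise Lemma \ref{lem:basis} applies.
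\end{proof}

\section{Proof of Theorem \ref{thm:prime}}\label{sec:prime}

Keep the notation of Lemma \ref{lem:triples}, and put $b=16n=2^{j+6}q$ and $N=4^{13}$. We have $Nb=2^{32+j}q$ with $j\le12$. By \eqref{eq:double} it suffices to decompose the traceless part of $M_N\otimes M_b$.

Index the rows of $M_N$ by $T=\F_4^{13}$. For a one-dimensional $\F_4$-subspace $\ell$ of $T$, let $\Omega_\ell$ be spanned by the $E_{tt'}$ with $0\neq t-t'\in\ell$. After reordering the basis, $\Omega_\ell=O_4\otimes D_{N/4}$ and $D_N=D_4\otimes D_{N/4}$. We have
\[
M_{Nb}^0=(D_N\otimes O_n\otimes M_{16})\oplus(D_N^0\otimes1)\oplus(D_N\otimes\cD^0)\oplus\bigoplus_\ell(\Omega_\ell\otimes M_b).
\]
The first summand is decomposable by \eqref{eq:classes} and Lemmas \ref{lem:twist} and \ref{lem:tensor}.

\medskip\noindent\textbf{The second summand.}
Write $T=T_0\oplus T_1$ with $|T_0|=16$ and $|T_1|=N'=4^{11}$. For $\ell$ contained in $T_0$ or $T_1$, the space $\Omega_\ell\otimes M_b^0$ is decomposable by Lemmas \ref{lem:twist} and \ref{lem:tensor}. The sum of $D_N^0$ and these $\Omega_\ell$ is
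\[
(M_{16}^0\otimes D_{N'})\oplus(D_{16}^0\otimes O_{N'})\oplus(1\otimes M_{N'}^0).
\]
This is decomposable by \eqref{eq:classes} and Lemmas \ref{lem:twist}--\ref{lem:seed}.

Call the other subspaces $\ell$ \emph{free}. There are $5\cdot4^{11}-5>2^{24}$ of them, and we use them to absorb $D_N\otimes\cD^0$. Lemma \ref{lem:triples} gives fewer than $2^{22}q/3$ triples.

\medskip\noindent\textbf{Case 1: $q\le7$.}
Assign a different free $\ell$ to each triple. All seven products of a triple are traceless. So Theorem \ref{thm:exchange}, with one block of size $s=b$ at each of the four indices, decomposes the sum of $\Omega_\ell\otimes M_b$ and $D_N\otimes\langle\text{triple}\rangle$. For an unused $\ell$, the space $\Omega_\ell\otimes M_b$ is decomposable by Lemmas \ref{lem:twist} and \ref{lem:tensor}.

\medskip\noindent\textbf{Case 2: $q\ge11$.}
Here we cut each $\Omega_\ell\otimes M_b$ into $q$ pieces. Choose distinct nonzero squares $c_1,\dots,c_4$ and a nonsquare $\nu$ in $\F_q$. Give each free $\ell$ a value $\eta\in\{0,1\}$, using each value at least $2^{23}$ times, and put $c_{i,\tau}=c_i\nu^{\eta\tau}$. Then $c_{i,\tau}\ne c_{i',\tau'}$ whenever $i\ne i'$.

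A basis vector of $\mathbb C^4\otimes\mathbb C^b$ has indices $i\in\{1,\dots,4\}$, $x$ and $\tau$, and some further indices. Fix $a\in\F_q$. For $\xi\in\F_q$, let the \emph{cell} $(i,\xi)$ be spanned by the basis vectors with first index $i$ and with $x=a+c_{i,\tau}\xi$. The $4q$ cells partition the basis, and each has dimension $s=2^{j+6}$. Let $\Omega^a$ be spanned by the maps from a cell $(i,\xi)$ to a cell $(i',\xi)$ with $i\ne i'$. After reordering the basis, $\Omega^a=O_4\otimes D_q\otimes M_s$. For $i\ne i'$, the equations
\[
x=a+c_{i,\tau}\xi,\qquad x'=a+c_{i',\tau'}\xi
\]
have a unique solution $(a,\xi)$. Hence $\Omega_\ell\otimes M_b$ is the direct sum of the $q$ \emph{pieces} $\Omega^a\otimes D_{N/4}$.

Assign a different piece to each triple. For a triple of type $(a,\delta)$, use a piece with the same $a$ and with $\eta=1-\delta$. There are enough pieces for this. For $z\in\cD$, the matrix $1\otimes z$ preserves every cell, and its trace on the cell $(i,\xi)$ is
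\[
t_z(a+c_{i,0}\xi,0)+t_z(a+c_{i,1}\xi,1).
\]
This vanishes if $t_z$ is a multiple of $(-1)^\tau$. For the exceptional product of a triple of type $(a,\delta)$, it is a multiple of $\chi(\xi)(1+(-1)^{\delta+\eta})=0$.

Thus all seven products of each triple are traceless on every cell of its piece. Theorem \ref{thm:exchange} decomposes the sum of that piece and $D_N\otimes\langle\text{triple}\rangle$. The unused pieces are decomposable by Lemmas \ref{lem:twist} and \ref{lem:tensor}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Theorem \ref{thm:prime} uses a factor $M_k$, with $k=2^{44}$, for each prime power. To keep the exponent bounded, we keep a stock of copies of $M_k$ which is replenished by the odd factors themselves. Put $e=k^2$ and $\cR=M_k\otimes O_e$.

\begin{lemma}\label{lem:stock}
Let $q$ be a prime power.
\begin{enumerate}
\item[$(1)$] The space $\cR$ is the direct sum of a copy of $M_k^0$ and a decomposable space. In particular, $\cR$ is decomposable.
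\item[$(2)$] If $q$ is prime to $6$, then $\cR\otimes M_q^0$ is decomposable.
\item[$(3)$] If $q\ge k$, then $\cR\otimes M_q^0$ is a direct sum of $q^2-1$ copies of $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the labels of $M_k$ with the additive group of $K=\F_e$, and label $M_e$ by $K^2$. For $v\in K^2\setminus(0\times K)$, consider the subspace $\{(x,xv):x\in K\}$. Since $Kv$ is totally isotropic, this subspace carries the form of $M_k$, and so it spans a copy of $M_k$. The nonzero vectors of these subspaces partition the labels of $M_k^0\otimes O_e$. Each copy of $M_k^0$ is decomposable by Lemma \ref{lem:seed}. The space $1\otimes O_e$ is decomposable by \eqref{eq:classes} and Lemma \ref{lem:tensor}. This proves (1).

Part (2) follows from \eqref{eq:classes} and Lemmas \ref{lem:twist} and \ref{lem:tensor}. Part (3) follows from Lemma \ref{lem:twist}, since $q^2\ge e$.
\end{proof}

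Call a space \emph{stable} if it is a direct sum of copies of spaces $E\otimes M_u$, with $E$ decomposable and $u\ge1$. If $S$ is stable, then $S\otimes M_q$ is stable, and $S\otimes M_8$ is decomposable by Lemma \ref{lem:tensor}.

Let $m$ be prime to $6$, with maximal prime power divisors $q_1,\dots,q_g$, and put $d_i=ke^2q_1\cdots q_i$. We show by induction that $M_{d_i}^0$ is the direct sum of a stable space and $h_i\ge2$ copies of $\cR$. For $i=0$ we have
\[
M_{ke^2}^0=(M_{ke}^0\otimes1)\oplus(M_k\otimes D_e\otimes M_e^0)\oplus(\cR\otimes M_e^0).
\]
The first two summands are decomposable by Lemmas \ref{lem:tensor} and \ref{lem:seed}. By Lemma \ref{lem:stock}(3) we can take $h_0=e^2-1$.

For the step, let $q=q_i$ and use
\[
M_{d_i}^0=(M_{d_{i-1}}^0\otimes M_q)\oplus(1\otimes M_q^0).
\]
By Lemma \ref{lem:stock}(1), one of the copies of $\cR$ can be written as $\cB^0\oplus E$, with $\cB\cong M_k$ and $E$ decomposable. Then $E\otimes M_q$ is stable. The space
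\[
(\cB^0\otimes M_q)\oplus(1\otimes M_q^0)=(\cB\otimes M_q)^0
\]
is decomposable by Theorem \ref{thm:prime}.

Each of the other copies of $\cR$ is tensored with $M_q$. By Lemma \ref{lem:stock}, it gives one copy of $\cR$ and a decomposable space if $q<k$, and $q^2$ copies of $\cR$ if $q\ge k$. In the first case $h_i=h_{i-1}-1$, and in the second $h_i=q^2(h_{i-1}-1)\ge h_{i-1}$. The first case occurs fewer than $k$ times, so $h_i>h_0-k\ge2$ throughout.

Since $\cR$ is decomposable, $M_{d_g}^0$ is stable. Hence
\[
M_{8d_g}^0=(M_{d_g}^0\otimes M_8)\oplus(1\otimes M_8^0)
\]
is decomposable, by Lemmas \ref{lem:tensor} and \ref{lem:seed}. Here $8d_g=8k^5m=2^{223}m$, and \eqref{eq:double} gives all higher powers of $2$. Conversely, $3\mid d^2-1$ is necessary by counting dimensions. \qed

\section{Further discussion}\label{sec:disc}

By Theorem \ref{thm:main}, no prime $p\ge5$ dividing $d$ is in itself an obstacle to a qubit decomposition. This contrasts with complete sets of mutually unbiased bases, which are known only in prime-power dimensions. Our method needs room in the $2$-part of $d$, and gives no decomposition when $d\equiv2\pmod4$.

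\begin{problem}
Is $d=4$ the only even dimension prime to $3$ without a qubit decomposition? The first undecided case is $d=10$.
\end{problem}

The quadratic character enters Lemma \ref{lem:basis} because a qubit is spanned by matrices with eigenvalues $\pm1$. For larger subsystems one would need a substitute for it, and also a version of Theorem \ref{thm:exchange} over other fields.

\begin{problem}
Given $k\ge3$, is there a constant $c(k)$ such that $M_d$ is spanned by pairwise complementary copies of $M_k$ whenever $k^{c(k)}\mid d$ and $k^2-1\mid d^2-1$?
\end{problem}

\end{document}
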